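# Non-equilibrium wetting at weak coupling: the exact width of the coexistence region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Kardar-Parisi-Zhang (KPZ) equation with a short-ranged attractive substrate, when the non-linearity λ is small and the noise has arbitrary fixed strength. We prove that pinned and depinned interfaces coexist over a range of chemical potentials of width $(\lambda/c)(b_W-b)^2+o(\lambda)$. Here $b$ and $c$ are the amplitudes of the substrate potential, and $b_W>b$ is the exact equilibrium wetting point. Inside this range the depinning time grows at least exponentially with the system size, and beyond it at most logarithmically. Any power-law regime is therefore confined to a strip of width $o(\lambda)$. The boundary is reached when the slope of the triangular facets equals the equilibrium contact slope.

---

An interface attracted by a substrate stays bound to it below the wetting temperature. In equilibrium, the bound and unbound states coexist only on a line of the temperature-chemical potential plane, since an arbitrarily weak force pulling the interface away eventually detaches it. In one dimension the binding free energy is minus the ground-state energy of a Schrödinger operator, and it fixes the slope at which a free piece of interface meets the substrate [1].

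Out of equilibrium the simplest description is a KPZ equation with a wall [2]. Hinrichsen, Livi, Mukamel and Politi [3] found, in a lattice model, that the coexistence line then broadens into a region. Their explanation is that detached islands become triangular and are eroded from the edges. The Langevin equation was analyzed in mean field by Giada and Marsili [4], and in mean field and numerically by de los Santos, Telo da Gama and Muñoz [5]. The latter reported a finite coexistence area, with depinning times exponential in the size over most of it and apparently algebraic near its upper boundary. They left open whether the algebraic regime is asymptotic, and how the phase diagram crosses over to equilibrium at weak coupling. The crossover is posed again in [6]; see [7] for a review.

The closest rigorous results concern other situations. Khoshnevisan, Kim, Mueller and Shiu [8] treat multiplicative-noise equations of Fisher-KPP type, which are not bistable. Lacoin, Teixeira and Yang [9] study moving contact points and metastability for reversible lattice interfaces. We know of no published proof of coexistence for the equation of [5], and of no formula for its upper boundary beyond mean field. Here we prove coexistence at weak coupling and locate the boundary to first order in λ, with no expansion in the noise.

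***The model --*** We consider

$$
\partial_t h=D\big[\nabla^2h-\lambda(\nabla h)^2\big]-V'(h)+\eta,\qquad V(h)=-ah+be^{-h}+\tfrac c2e^{-2h},\tag{1}
$$

in one dimension, with $\lambda,c>0$ and white noise of strength Θ. The equation is defined by the Cole-Hopf transformation $n=e^{-\lambda h}$ in the Itô sense, which fixes the origin of $a$. Ref. [5] has $\lambda=1$.

Measuring $x$ in units of $2D/\Theta$ and $t$ in units of $2D/\Theta^2$, and shifting $h$, we may set $D=c=1/2$ and $\Theta=1$. Write $u=-h$, $s=-2b-\frac12$ and $a=\lambda\mu^2/2$. Then

$$
\partial_tn=\tfrac12n''+f(n)+\lambda n\xi,\qquad f(n)=\lambda n\big[F(u)-\tfrac12\lambda\mu^2\big],\qquad F(u)=\tfrac12(s+\tfrac12)e^u-\tfrac12e^{2u},\tag{2}
$$

where ξ is standard space-time white noise and $n=e^{\lambda u}$.

Both $s$ and μ are slopes. The equilibrium transfer operator $-\frac12\partial_u^2+\frac12e^{2u}-(s+\frac12)e^u$ has a bound state exactly when $s>0$, namely $\exp(su-e^u)$, with energy $-s^2/2$. Thus $s$ is the contact slope, and equilibrium wetting occurs at $s=0$. On the other hand, μ is the slope of a free facet at rest, as noted in [3,5]. One expects the contact point to advance if $\mu<s$ and to recede if $\mu>s$.

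By pinned initial conditions we mean $n\equiv2$, an interface pressed into the substrate. On a ring of length $L$, the depinning time τ is the first time at which $n<1/2$ everywhere.

**Theorem.** *Fix $b$ and $\mu>0$, with $\mu\ne s$. For all sufficiently small λ the following hold, with positive constants $c_\lambda,C_\lambda$ independent of $L$ and $t$.*

*(1) The depinned phase is stable. If initially $n\le1/L$ on the ring, then with probability tending to one as $L\to\infty$, $n$ stays below $1/2$ and tends to zero.*

*(2) If $\mu<s$, the pinned phase is also stable. From pinned initial conditions, $\inf_t\langle n(t)\rangle>0$ on the line, and $P(\tau\ge e^{c_\lambda L})\to1$ on the ring.*

*(3) If $\mu>s$, the pinned phase is unstable. From pinned initial conditions, $\langle n(t)\rangle\le C_\lambda e^{-c_\lambda t}$ on the line, and $P(\tau\le C_\lambda\ln L)\to1$ on the ring.*

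The solution decreases with $a$, so the pinned phase has an upper boundary $a^*$. The free interface is at rest at $a_c=-\lambda^3/24$ [10]. For $s>0$ the theorem gives $a^*-a_c=\lambda s^2/2+o(\lambda)$, which in the original units reads

$$
\boxed{\;a^*-a_c=\frac{\lambda}{c}\,(b_W-b)^2+o(\lambda),\qquad b<b_W=-\frac{\Theta}{4}\sqrt{\frac cD}\;}\tag{3}
$$

For $b\ge b_W$ the width is at most $o(\lambda)$.

The proof bounds $n$ by barriers. Near a contact point the barrier is a stationary *equilibrium* interface, and far from the substrate it solves a linear equation. The main step is to show that this composite barrier can be displaced repeatedly in the direction set by the sign of $s-\mu$.

***Barriers --*** Since $F$ increases with $s$, it suffices to treat $s>0$. We use the scales

$$
\ell=\lambda^{-1/10},\qquad H=\ell^{2/3},\qquad \delta=\ell^{-2},\qquad \Lambda=\lambda^{-3},\qquad T=\lambda^{-N},
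$$

where $N\ge10$ is fixed in Lemma 4. Constants $C$ do not depend on λ, and $\|\cdot\|_q$ is the $L^q$ norm in probability. We write $O(\lambda^\infty)$ for a quantity smaller than every power of λ, and call an event *overwhelming* if its probability is $1-O(\lambda^\infty)$.

Set $f(n)=-\frac12\lambda^2\mu^2n$ for $n<0$. For $n\ge0$,

$$
f'(n)\le C,\qquad f(n)\le C\lambda n,\qquad f(n)\le n_*-n,\qquad n_*=1+C\lambda.\tag{4}
$$

The last bound holds because $F(u)\le-u$ for large $u$ and $e^{\lambda u}(1-\lambda u)\le1$. For any fixed $0<\mu_1<\mu$,

$$
-\tfrac12\lambda^2\mu^2n\le f(n)\le-\tfrac12\lambda^2\mu_1^2n\qquad\text{if }0\le n\le1-\lambda H/2.\tag{5}
$$

For larger $n$, the upper bound in (5) holds after adding $C\lambda$.

A continuous adapted field with $\partial_t\bar n=\frac12\bar n''+g+\lambda\bar n\xi$ is an *upper barrier* if $g\ge f(\bar n)$, and a *lower barrier* if $g\le f(\bar n)$. We use the standard comparison theorem [11]: a barrier that bounds $n$ initially, and at the ends of its interval up to a stopping time, bounds it throughout the interval up to that time. On the line, the same holds for fields of at most exponential growth.

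Barriers on overlapping intervals can be *patched*. Suppose they all bound $n$ initially, and that at every endpoint of every interval a strictly better bound is supplied by another barrier or by $n\ge0$. Then they all remain valid. Indeed, they are valid up to the first time at which $n$ touches a barrier at one of its endpoints, and the better bound excludes such a touching.

**Lemma 1.** *Let $C^{-1}\lambda\le k\le2$, and let $w$ solve*

$$
\partial_tw=\tfrac12w''-\tfrac12k^2w+\lambda(m+w)\xi,\qquad w(0)=0,\tag{6}
$$

*on the line, or on an interval with $w=0$ at the ends. Suppose $m$ is adapted and $\|m\|_q\le C_q\rho$, where ρ is deterministic, $|\partial_x\ln\rho|\le k/2$ and $|\partial_t\ln\rho|\le k^2/16$. For each $q\ge2$ and small λ, the supremum of $|w|$ over a unit square at $(t,x)$ has $L^q$ norm at most*

$$
C_q\,\lambda\,\rho(t,x)\,\min(1+d,1/k)^{1/2},
$$

*where $d$ is the distance from $x$ to the ends. The same holds on a ring of length $L\ge1/k$ if ρ does not depend on $x$.*

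*Proof.* The heat kernel satisfies $p_r(x,y)^2\le Cr^{-1/2}\min(1,d^2/r)\,g_r(x-y)$, where $g_r$ is the Gaussian density of variance $r$. Moreover,

$$
\rho(t-r,y)^2\le\rho(t,x)^2e^{k|x-y|+k^2r/8},\qquad \int g_r(z)e^{k|z|}dz\le2e^{k^2r/2}.
$$

Let $B=\sup\|w\|_q/\rho$ over a bounded time interval. The Burkholder and Minkowski inequalities give

$$
\frac{\|w\|_q^2}{\rho^2}\le C_q\lambda^2(1+B^2)\int_0^\infty r^{-1/2}\min(1,d^2/r)\,e^{-3k^2r/8}dr\le C_q\lambda^2(1+B^2)\min(d,1/k).
$$

Since $\lambda^2/k\to0$, we have $B\le1$. The usual increment bound $C_q\lambda\rho\,(|\Delta x|^{1/2}+|\Delta t|^{1/4})$ and Kolmogorov's criterion then control the supremum. On the ring, $\int p_r^2\le C(r^{-1/2}+1/L)$ gives the same result. ∎

Part (1) follows at once. Take $k=\lambda\mu/2$ and $m=\rho=L^{-1}e^{-k^2t/16}$. The field $m+w$ is non-negative by comparison, and by (5) it is an upper barrier while it stays below $1/2$. Summing Chebyshev's inequality over unit squares, the probability that $|w|$ ever exceeds $\frac14e^{-k^2t/32}$ is at most $C_\lambda/L$.

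***Equilibrium profiles --*** Let $\gamma(x)=\min(1,\ell-x)$ and

$$
W_z(x,u)=\tfrac12\gamma^2e^{2u}-\big[\gamma'+\gamma(z+\tfrac12)\big]e^u .
$$

Where $\gamma=1$, the force $-\frac12\partial_uW_z$ is $F$ with $s$ replaced by $z$. By the formulas of Girsanov and Itô, the diffusion *in space*

$$
dv=(z-\gamma e^v)\,dx+dB
$$

has, for constant $z$ on $[x_0,x_1]$, a density proportional to $\exp\big([zv-\gamma e^v]_{x_0}^{x_1}-\int W_z\big)$ with respect to Wiener measure. With $X(y,x)=B(x)-B(y)+\int_y^xz$, its solution is

$$
e^{-v(x)}=e^{-v(x_0)-X(x_0,x)}+\int_{x_0}^x\gamma(y)e^{-X(y,x)}dy.\tag{7}
$$

We also use Dufresne's identity [12]: for $z>0$, $\int_0^\infty e^{B(x)-zx}dx$ is distributed as twice the reciprocal of a Gamma$(2z)$ variable. Its moments of order less than $2z$ are therefore finite.

We define two profiles. Each has an interval $I$, a reference law $\nu_0$, a Gibbs law ν, and a typical shape $p$.

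*The tent* is used for $\mu<s$. Choose $\mu<\sigma<s_1<s$ and $I=[-K\ell,\ell]$, with $K$ a large constant. Let $\nu_0$ be the law of the diffusion started at $v(-K\ell)=-\sigma\ell$, with $z=s_1$ for $x<0$ and $z=-\sigma$ for $x>0$. Set

$$
\nu\propto e^{-(s_1+\sigma)v(0)}\nu_0,\qquad W=W_z,\qquad p(x)=\min\{0,\ s_1(x+K\ell)-\sigma\ell,\ -\sigma x\}.
$$

*The ramp* is used for $\mu>s$. Choose $s<s_1<\sigma<\mu_1<\mu$, $\alpha=s_1+1$ and $I=[-\ell,\ell]$. Under $\nu_0$, the value $v(0)$ has density proportional to $\exp(\alpha u-e^u)$. To the right, $v$ is the diffusion with $z=-\sigma$. To the left, it is an independent Brownian motion with outward drift $\sigma+\alpha$. Put $W=W_{s_1}$ for $x>0$, and $W=\frac12(s_1+\frac12-e^u)_+^2$ for $x<0$. Set

$$
\nu\propto\exp\Big[(s_1+\sigma)\int_0^\ell\gamma e^v-\int_{-\ell}^0W\Big]\nu_0,\qquad p(x)=-\sigma x+\alpha\max(-x,0).
$$

In both cases the terms at $x=0$ cancel. Thus ν is Wiener measure weighted by $\exp[-\sigma v(\ell)-\int_IW]$. For the ramp, the starting height has Lebesgue weight and there is a further factor $e^{(\sigma+\alpha)v(-\ell)}$.

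Consequently [13], ν is reversible for the equilibrium dynamics

$$
\partial_tv=\tfrac12v''+\bar F(x,v)+\xi,\qquad \bar F=-\tfrac12\partial_uW.\tag{8}
$$

The boundary conditions are $v'(\ell)=-\sigma$, together with $v(-K\ell)=-\sigma\ell$ for the tent or $v'(-\ell)=-(\sigma+\alpha)$ for the ramp. Since $\partial_u\bar F\le C$, the dynamics is well posed. Its semigroup $P_t$ has Dirichlet form $\frac12\nu(\|\mathsf Dg\|^2)$, where $\mathsf D$ is the gradient in $L^2(I)$.

Let $I'=I$ for the tent and $I'=[-1,\ell]$ for the ramp, and define

$$
\mathcal K=\{v:\ |v-p|\le H/2\text{ on }I,\quad e^v\le\ell\text{ on }I'\}.
$$

**Lemma 2.** *(i) The density $\varphi=d\nu/d\nu_0$ satisfies $\nu_0(\varphi^{1+\vartheta}+\varphi^{-1})\le C$ for some $\vartheta>0$.*

*(ii) If $v_0$ has law ν, then $\|v_t(x)\|_q\le C_q\ell$. For any fixed $N$, the event that $v_t\in\mathcal K$ for all $t\le T$ is overwhelming.*

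*Proof.* Work first under $\nu_0$. Keeping only the last unit interval of the integral in (7), or only the first term when $x$ is near $x_0$, shows that the maximum of $e^v$ over any unit interval of $I'$ has bounded moments of all orders.

For (i) it suffices to bound both moments for the unnormalized density, since the normalization then lies between two constants.

For the tent, choose $r=(1+\vartheta)(s_1+\sigma)<2s_1$, which is possible *because $\sigma<s_1$*. At $x=0$, the integral in (7) has a bounded $r$-th moment by Dufresne's identity. The first term has $r$-th moment $\exp[r\sigma\ell-r(s_1-r/2)K\ell]$, which is at most one for large $K$. The inverse density is a positive power of $e^{v(0)}$, whose moments were bounded above.

For the ramp,

$$
\exp\int_0^\ell\gamma e^v=1+e^{v(0)}\int_0^\ell\gamma\, e^{B(x)-\sigma x}dx .
$$

Its moment of order $(1+\vartheta)(s_1+\sigma)$ is bounded if this order is below $2\sigma$, which is possible *because $\sigma>s_1$*. The inverse density is at most $\exp[\frac12(s_1+\frac12)^2\,\mathsf t]$, where $\mathsf t$ is the last time at which the left Brownian motion is below $u_1=\ln(s_1+\frac12)$. Its drift exceeds $s_1+\frac12$. The Laplace transforms of the hitting and last exit times therefore bound the conditional mean by $C\exp[(s_1+\frac12)(u_1-v(0))_+]$. This is integrable since $\alpha>s_1+\frac12$.

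For (ii), bound the integral in (7) above by $|I|$ times the maximum of its integrand, and below by its best unit interval. This gives

$$
\sup|v-p|\le C(\operatorname{osc}B+\ln\ell),
$$

with an extra $|v(0)|$ for the ramp. Here $\operatorname{osc}B$ is the range of the driving Brownian motions, of order $\sqrt\ell$. Hence $|v-p|\le H/4$ on $I$ and $e^v\le\ell/3$ on $I'$ with overwhelming probability. Also, $\sup|\bar F(\cdot,v)|$ and the Hölder-$\frac13$ norm of $v$ have $L^q$ norms bounded by a fixed power of ℓ. By (i) and Hölder's inequality, these statements and the moment bound hold under ν.

The mild form of (8) now gives $\big\|\sup_{t\le t_1}\sup_I|v_t-v_0|\big\|_q\le C_q\ell^Ct_1^{1/6}$ for $t_1\le1$. Take $t_1$ to be a sufficiently negative power of ℓ, and use stationarity and a union bound over the $T/t_1$ time intervals. ∎

***Moving the contact point --*** Let $J$ be $I$ with a segment of length 2 removed at each end. Define a random map $S_\pm$ as follows. Put $(S_\pm v)(x)=v(x\pm\delta)$ on $J$, and complete the profile outside $J$ by sampling from ν conditioned on these values. This describes the same interface seen from an origin displaced by $\pm\delta$.

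**Lemma 3.** *For every measurable $0\le g\le1$, and some $\vartheta'>0$,*

$$
\nu\big(|P_Tg-\nu g|\big)\le C(\ell/\sqrt T)^{\vartheta'},\qquad \nu(S_\pm g)\le C\,\nu g+O(\lambda^\infty).\tag{9}
$$

*Proof.* The drift of the spatial diffusion decreases with $v$. A variation of the driving noise therefore changes $v(x)$ by at most $\sqrt{|I|}$ times its Cameron-Martin norm. For the ramp, the derivative with respect to $v(0)$ is at most one. Gaussian measures and one-dimensional log-concave laws satisfy the $L^1$ Poincaré inequality [14]. Thus, for smooth cylinder functions $\psi$,

$$
\nu_0\big(|\psi-\nu_0\psi|\big)\le C\ell\,\nu_0(\|\mathsf D\psi\|)\le C\ell\,\big[\nu_0(\varphi^{-1})\,\nu(\|\mathsf D\psi\|^2)\big]^{1/2}.
$$

The inequality between the outer terms extends to the domain of the Dirichlet form. Take $\psi=P_Tg$, for which $\nu(\|\mathsf D\psi\|^2)\le C/T$ by the spectral theorem. Hölder's inequality and Lemma 2(i) convert the left side into an average over ν, which gives the first bound. This is a weak Poincaré inequality in the spirit of [15].

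For the second bound, compare the marginals of ν on $J$ and on $J\pm\delta$, at a path coming from $\mathcal K$. Each density is the product of $e^{-\int W}$ and two end weights, divided by the same partition function.

- The two integrals of $W$ differ only over a length δ near the origin, where $|W|\le C\ell^2$. Their difference is bounded.
- In the end weights, $e^{-\int W}$ averages to a quantity between two constants. Indeed $W\ge-C$ everywhere, and $W\le C$ along typical end pieces.
- The remaining factor at a Neumann end is the same exponential of the end value, up to a constant. At the Dirichlet end it is a Gaussian kernel of variance $2$ or $2\pm\delta$, at a displacement $O(H)$. The ratio is bounded because $\delta H^2\le1$.

So the two densities are comparable on $\mathcal K$, and $\nu(\mathcal K^c)=O(\lambda^\infty)$. The conditional resampling preserves this bound. ∎

We now build barriers for (2) from these profiles. Upper signs refer to the tent, which gives lower barriers, and lower signs to the ramp, which gives upper barriers. On $I$, the *inner barrier* is

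$$
n_{\rm in}=1+\lambda(m+w),\qquad m=v_t\pm\lambda\ell^3(x^2+t/T),\tag{10}
$$

where $v_t$ solves (8), $w$ solves (6) with $k^2=2$, and both use the noise of (2). Direct substitution gives

$$
\partial_tn_{\rm in}-\tfrac12n_{\rm in}''-\lambda n_{\rm in}\xi=\lambda\big[\bar F(x,v)-w\mp\lambda\ell^3(1-1/T)\big].\tag{11}
$$

Call the evolution *regular* as long as $v_t\in\mathcal K$ and $|w|\le\lambda\ell^2$. Then $u=\lambda^{-1}\ln n_{\rm in}=v+O(\lambda\ell^5)$. Wherever $e^v\le\ell$, it follows that

$$
n_{\rm in}F(u)=F(v)+O(\lambda\ell^6)\,e^v .
$$

This error is absorbed by the difference between $F$ and $\bar F$:

- For the tent, $F-\bar F\ge\frac12(s-s_1)e^v$.
- For the ramp, $\bar F-F\ge\frac12(s_1-s)e^v$. Where $x<0$ and $e^v\ge s_1+\frac12$, one uses instead $F(u)<0=\bar F$.
- The last unit interval of $I$ is an exception to these inequalities, but there both forces are exponentially small in ℓ.

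The term $\lambda\ell^3$ in (11) dominates $w$ and $\lambda\mu^2$. Thus $n_{\rm in}$ is a barrier while the evolution is regular.

The next lemma allows the displacement to be repeated without accumulating errors.

**Lemma 4.** *Let $\varepsilon=\lambda^{12}$. For $N$ large enough there is a non-empty set $G\subset\mathcal K$ such that, from every $v_0\in G$:*

*(i) the evolution is regular up to time $T$ with probability at least $1-T^{-3}$;*

*(ii) for either direction of displacement, $S_\pm v_T\in G$ with probability at least $1-\varepsilon$.*

*Proof.* Let $G_0$ be the set of points of $\mathcal K$ satisfying (i). Lemmas 1 and 2 and Markov's inequality give $\nu(G_0^c)=O(\lambda^\infty)$. Define the decreasing sets

$$
G_{j+1}=\{v\in G_0:\ P_TS_\pm\mathbf 1_{G_j^c}(v)\le\varepsilon\ \text{ for both signs}\}.
$$

Suppose $\nu(G_j^c)\le\varepsilon^2$. The second bound in (9) shows that $g=S_\pm\mathbf 1_{G_j^c}$ has $\nu g\le\varepsilon/2$. The first then gives

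$$
\nu(P_Tg>\varepsilon)\le C\varepsilon^{-1}(\ell/\sqrt T)^{\vartheta'}\le\varepsilon^2/4,
$$

for a large $N$ independent of $j$. Hence $\nu(G_{j+1}^c)\le\varepsilon^2$. The set $G=\bigcap_jG_j$ has measure at least $1-\varepsilon^2$, and it satisfies (ii) by monotone convergence. ∎

The *outer barriers* live on intervals $0\le r\le\Lambda$, where $r$ is the distance from an anchor point in $I$.

- The tent has two anchors, $x=0$ and $x=-(K-1)\ell$, with $r$ measured outwards. Put $A=1$ and $k=\lambda\mu$.
- The ramp has one anchor, $x=\ell/2$, with $r$ measured to the right. Put $A=1-\lambda\sigma\ell/2$ and $k=\lambda\mu_1$.

Fix $0<\beta\le1/10$ such that $(1+3\beta)\mu<\sigma$ for the tent, and $(1-3\beta)\mu_1>\sigma$ for the ramp. Define

$$
n_{\rm out}=m+w,\qquad m=Ae^{-kr}\mp(2-t/T)\,\Gamma(r),\qquad \Gamma(r)=\beta(1-e^{-kr})+\lambda H,\tag{12}
$$

with $w$ given by (6). Since $\Gamma\ge C^{-1}\lambda[H+\min(r,1/\lambda)]$, Lemma 1 with $\rho=1$ shows that

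$$
|w|\le\Gamma/4\quad\text{for all }r\le\Lambda,\ t\le T\tag{13}
$$

is overwhelming. On this event $n_{\rm out}\le1-\lambda H/2$, and $n_{\rm out}>0$ for the ramp. Furthermore,

$$
\tfrac12(k^2\Gamma-\Gamma'')=\tfrac12k^2(\beta+\lambda H)\ge\Gamma/T .
$$

By (5), $n_{\rm out}$ is therefore a barrier.

A *step* consists of running these barriers for a time $T$ from some $v_0\in G$, and then displacing the origin by δ in a chosen direction. It *succeeds* if the evolution is regular, (13) holds, and the displaced profile lies in $G$. It fails with probability at most $2\varepsilon$. Until it fails, the following hold.

**(a)** Near an anchor, the inner barrier is strictly better. Within δ of $r=0$ it equals $A$ up to $\lambda H/2+O(\lambda)$, whereas $n_{\rm out}=A\mp(2-t/T)\lambda H$ at $r=0$.

**(b)** Within distance 3 of an end of $I$ covered by an outer interval, the outer barrier is strictly better. There $n_{\rm in}=1-\lambda\sigma\ell+O(\lambda H)$ for any profile in $\mathcal K$. For the tent,

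$$
n_{\rm out}\ge1-(1+3\beta)\lambda\mu\ell-O(\lambda H).
$$

For the ramp,

$$
n_{\rm out}\le1-\tfrac12\lambda\ell\,[\sigma+(1-3\beta)\mu_1]+O(\lambda H).
$$

**(c)** The final barriers are better than the initial barriers of the next step, on the displaced $J$ and on the overlap of the old and new outer intervals. In (10), the gain $\lambda\ell^3$ from the term $t/T$ exceeds $|w|$ and the change $O(\lambda\ell^4\delta)$ of the parabola. In (12), the gain is at least $\frac34\lambda H$, while the displacement costs $O(\lambda\delta)$.

***The pinned phase --*** Let $\mu<s$. A *droplet* at $y$ is a tent profile $v_0\in G$ such that $n(y+\cdot)$ lies above the initial values of (10) and of both barriers (12). Pinned initial conditions contain a droplet at every point.

At $r=\Lambda$ the outer barriers are negative. Together with (a) and (b), this allows the three barriers to be patched throughout a successful step. At the end of the step, (c) gives a droplet at $y\pm\delta$. The pieces not covered by (c) are covered by (a), by (b), or by $n\ge0$. Success depends only on the profile, the resampling, and the noise within distance $\Lambda+K\ell$ of $y$.

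Take $M=\lceil3\Lambda/\delta\rceil$. From one droplet, run two sequences of $M$ steps, one to the left and one to the right. With probability at least $1-4M\varepsilon\ge1-\lambda^8$, both succeed and produce droplets at $y\pm M\delta$ at time $MT$. If two droplets arrive at the same point, keep either one.

Conditionally on the past, these events are independent for starting points at least $4M\delta$ apart. The droplets thus dominate a finitely dependent oriented percolation with density arbitrarily close to one, as in the standard block construction [16]. The contour estimate for such a process has two consequences when all sites are initially occupied. Every site is occupied with probability at least $1/2$ at all later levels. Also, a strip of $j$ sites stays non-empty for a number of levels exponential in $j$, with probability tending to one.

During a successful step, $n>1/2$ on the whole interval $I$. The first consequence and translation invariance give $\inf_t\langle n(t)\rangle>0$. The second, applied to a strip fitted inside the ring, gives the bound on τ. This proves part (2).

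***The depinned phase --*** Let $\mu>s$, $k=\lambda\mu_1$ and $\omega=k/2$. We follow the weighted mass

$$
Q(t)=\int e^{-\omega|x|}\,n(x,t)\,dx,
$$

which is small when there is a large detached island around the origin. By (4), $e^{-C\lambda t}Q$ is a supermartingale. Comparison with the linear equation, its moment bounds [17] and Kolmogorov's criterion also give

$$
\Big\|\sup_{|y-x|\le1}n(y,1)\Big\|_q\le C_q\int e^{-|x-z|}n(z,0)\,dz .\tag{14}
$$

**Lemma 5.** *If $Q_0=Q(0)\le Q_*:=\lambda^3e^{-2\omega\Lambda}$, there is a stopping time $1\le\zeta\le C_\lambda$ with $\langle\sqrt{Q(\zeta)}\rangle\le\frac12\sqrt{Q_0}$.*

*Proof.* Define $R_0\ge2\Lambda$ by $Q_0e^{\omega R_0}=\lambda^3$, and put $d=|x|-R_0$. The right side of (14) is at most $C_q\lambda^3e^{\omega d}$. A union bound makes it overwhelming that, for all $x$,

$$
n(x,1)\le\lambda^2(1+|d|)e^{\omega d}\le C\lambda\max(e^{\omega d/2},e^{2\omega d}).\tag{15}
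$$

At time 1, place a ramp at $-R_0$ and its mirror image at $R_0$, with profiles in $G$. Move both outwards by $M=\lceil\lambda^{-2}/\delta\rceil$ steps, and call their positions $\mp R(t)$. Two further upper barriers of the form $m+w$, with $w$ from (6), are run through all the steps. Both are non-negative by comparison.

*Inside the island*, on $|x|\le R_1=R_0-\Lambda/2$, take

$$
m=4\beta\,\frac{\cosh(\omega x/2)}{\cosh(\omega R_1/2)} .
$$

Apply Lemma 1 with $\rho=m$. Since $\int m^q\,dx\le C/\lambda$, the bound $|w|\le\beta/4$ is overwhelming, uniformly in $R_0$. The field then stays below $1/2$ and is a barrier by (5). At $\pm R_1$ it equals $4\beta$, while $n_{\rm out}<3\beta$. At the far ends of the outer intervals it is below β, while $n_{\rm out}>\beta$.

*On the whole line*, use (6) with $k^2$ replaced by 2, and

$$
m=n_*+C\lambda\,e^{-(t-1)/8}\,\frac{\cosh2\omega x}{\cosh2\omega R_0}.
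$$

This gives a barrier by the last bound in (4). Since $R(t)\le R_0+t/T$, Lemma 1 with $\rho=m$ makes it overwhelming that the barrier stays below $1+\lambda H$ for $R_0\le|x|\le R(t)+2\ell$. It is then strictly better than $n_{\rm in}$ near the high end of each ramp.

By (15), all these barriers bound $n$ at time 1. They can be patched, and (a)-(c) renew the ramps after each successful step. Let ζ be the first time at which any of the required events fails, or $t_M$ if none does, where $t_j=1+jT$.

For $1\le t<\zeta$ we have $n\le1-\lambda H/2$ on $|x|\le R(t)-\ell/2$. By (5) and the remark following it,

$$
dQ\le\big(-\tfrac38k^2Q+Ce^{-\omega R(t)}\big)\,dt+d(\text{martingale}).
$$

Using $e^{-\omega R_0}=\lambda^{-3}Q_0$ and $\omega M\delta\ge\mu_1/(2\lambda)$, optional stopping yields

$$
\langle Q(\zeta)\rangle\le CMT\lambda^{-3}Q_0,\qquad
\langle Q(t_j)\mathbf 1_{\zeta\ge t_j}\rangle\le C\lambda^{-5}Q_0,\qquad
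\langle Q(t_M)\mathbf 1_{\zeta=t_M}\rangle\le\lambda Q_0 .
$$

A failure of Lemma 4(ii) can occur only at a time $t_j$, with probability at most $2\varepsilon$ for each $j$. All other failures together have probability at most $3MT^{-3}$. Applying the Cauchy-Schwarz inequality to each case,

$$
\frac{\langle\sqrt{Q(\zeta)}\rangle}{\sqrt{Q_0}}\le\lambda^{1/2}+CM(\varepsilon\lambda^{-5})^{1/2}+CMT^{-1}\lambda^{-3/2}.
$$

Since $M\le2\lambda^{-11/5}$, the right side tends to zero. ∎

Now fix λ. It remains to handle $Q_0>Q_*$. By (4), $\langle Q(t)\rangle\le e^{-t/2}Q_0+C_\lambda$. We can thus choose $Q_1>Q_*$, and then $t_0\ge1$, such that $\langle Q(t_0)\rangle\le\frac14\max(Q_0,Q_1)$ and $e^{-t_0/2}Q_1\le Q_*/16$.

For $Q_0\le Q_1$, the probability that $Q(t_0)\le Q_*/4$ is at least some $\pi_0>0$. To see this, add a large negative drift to ξ on a large bounded interval during $[0,t_0]$. By (4), this makes the contribution of the source $n_*$ to $\langle Q(t_0)\rangle$ smaller than $Q_*/16$. The event then has probability at least $1/2$, and the Girsanov cost of the drift does not depend on the initial data.

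Run successive cycles, of length ζ when $Q\le Q_*$ and of length $t_0$ otherwise. For small $\epsilon'>0$, consider

$$
\Phi(Q)=\min(\sqrt Q,\sqrt{Q_*})+\epsilon'\sqrt Q .
$$

After one cycle, the mean of Φ is at most

- $\frac12\Phi(Q_0)$, if $Q_0\le Q_*$;
- $(1-\pi_0/2)\sqrt{Q_*}+\epsilon'\sqrt{Q_1}$, if $Q_*<Q_0\le Q_1$;
- $\sqrt{Q_*}+\frac12\epsilon'\sqrt{Q_0}$, if $Q_0>Q_1$.

In all three cases it contracts by a fixed factor smaller than one. The cycles have bounded length, and the supermartingale $e^{-C\lambda t}Q$ controls the mean of $\sup\sqrt Q$ within each of them. Hence $\langle\sqrt{Q(t)}\rangle$ decays exponentially.

For pinned initial conditions, $\langle Q(t)^2\rangle$ is bounded, by the whole-line barrier with $m=2$. Interpolation and translation invariance give $\langle n(t)\rangle\le C_\lambda e^{-c_\lambda t}$.

Finally, drive the ring solution $n_L$ and the line solution $n$ with the same noise on $[-L/2,L/2]$. Since $f'\le C$, we have $n_L\le n+Z$ there. Here $Z$ solves the linear equation with growth rate $C$, zero initial data and boundary values $n_L$, whose mean is at most 2. Therefore

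$$
\langle n_L(t)\rangle\le\langle n(t)\rangle+Ce^{Ct-L^2/8t}.
$$

At $t=C_\lambda\ln L$, with $C_\lambda$ large, this is below $L^{-2}$. By (14), which also holds on the ring, the probability that $n_L$ reaches $1/2$ anywhere one unit of time later is $O(1/L)$. This proves part (3).

To conclude, we have proved phase coexistence for the Langevin equation of non-equilibrium wetting and obtained its phase diagram to first order in the KPZ coupling. The width of the coexistence region is proportional to the coupling times the equilibrium binding free energy. At this order the region opens quadratically at the exact equilibrium wetting point $b_W<0$, rather than at the mean-field value $b=0$. Fluctuations therefore change the prediction qualitatively: the spinodal of a flat noiseless interface, $a=b^2/4c$, does not depend on λ, whereas the true boundary vanishes with it. Outside a strip of width $o(\lambda)$ around that boundary, the depinning time is either at least exponential or at most logarithmic in the size.

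Some questions are not settled by these arguments. The theorem is asymptotic in λ and does not reach the couplings of order one simulated in [5]. It does not determine the critical behavior inside the $o(\lambda)$ strip. Nor does it show that the width is exactly zero for $b>b_W$, so the tricritical point is located only as the point where the leading term of (3) vanishes. The relation between facet slope and contact slope should hold for other short-ranged potentials, but Lemmas 2 and 3 use the exponential form of $V$. Higher dimensions and long-ranged forces remain to be treated.
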